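# Snaking thresholds and Chladni solitons of a cylindrically trapped Bose–Einstein condensate at arbitrary chemical potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the planar dark soliton of the three-dimensional Gross–Pitaevskii equation in a harmonic waveguide by rigorous methods. In trap units, we prove that it is unstable for every chemical potential $\mu\ge3$ and has $\mu^2/4+O(\mu)$ unstable modes. The known approximation $\sqrt2(2p+l+1)$ for the snaking thresholds is shown to have a bounded error, uniformly in both quantum numbers. When $l$ is a finite fraction of $2p+l+1$ we obtain the next term in closed form, and it lifts the oscillator degeneracy. At every $\mu$ we construct at least as many distinct stationary solitary waves as there are unstable pairs $(p,l)$ with $l\geq1$, that is, $\mu^2/8+O(\mu)$. Non-axisymmetric solitary waves with two or more mirror planes through the axis are always energetically unstable.

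## 1. Introduction

Dark solitons, or kinks, can be imprinted on a trapped condensate [1]. Unless the confinement is tight they bend and break up into vortex lines [2–4], the simplest product being the solitonic vortex [5].

Muñoz Mateo and Brand [6,7] labelled the unstable modes of the kink in a cylindrical trap by radial and azimuthal numbers $(p,l)$. With each mode they associated a stationary wave, called a Chladni soliton. An approximate separation of variables placed its bifurcation point at

$$\mu\approx\sqrt2\,n,\qquad n=2p+l+1. \tag{1}$$

Numerically they found the first threshold at $2.65$, a splitting of each shell $n$ that (1) does not describe, and no stable stationary wave above $2.65$ except the solitonic vortex. Their separation of variables has no error estimate and fails at the edge of the cloud.

The rigorous results known to us concern channels without a trapping potential, where the kink is explicit and variables separate exactly. They cover transverse instability [8], minimising travelling waves [9], variational constructions of solitonic vortices [10,11], and their bifurcation at rest [12] and in motion [13]. Reference [13] names the harmonic trap as a possible but more subtle extension.

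Here we treat the harmonic trap. Setting $\hbar$, the atomic mass, the trap frequency and the coupling constant to one, we have

$$i\partial_t\Psi=\left(-\tfrac12\Delta-m+|\Psi|^2\right)\Psi,\qquad m=\mu-V,\quad V=\tfrac12r^2, \tag{2}$$

in cylindrical coordinates $(r,\theta,z)$, with $\mu>1$. Let $\psi$ be the kink. Let $\lambda_{0,l}\le\lambda_{1,l}\le\dots$ be the min–max values of $-\frac12\Delta-m+\psi^2$ on functions proportional to $\cos l\theta$, and let $N_l$ be the number of negative ones.

Section 2 provides bounds on $\psi$. In section 3 we show that for $l\ge1$ there are exactly $N_l$ unstable modes proportional to $\cos l\theta$, and that

$$N_l=0\ \text{ for }\mu\le l+1,\qquad N_l\ge1\ \text{ for }\mu\ge\tfrac32(l+1). \tag{3}$$

We then find one constant $C$, valid for all $p,l\ge0$, such that

$$\lambda_{p,l}\ge0\ \text{ for }\mu<\sqrt2n-C,\qquad \lambda_{p,l}<0\ \text{ for }\mu>\sqrt2n+C. \tag{4}$$

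For fixed $\varepsilon>0$, large $n$ and $l\ge\varepsilon n$, every zero $\mu_{p,l}$ of $\lambda_{p,l}$ satisfies

$$\boxed{\;\mu_{p,l}=\sqrt2\left[n-\frac{\pi^2+12}{48}\,\frac{n^2}{l^3}-\frac{5\pi^2+6}{144\,l}\right]+O_\varepsilon(n^{-2}).\;} \tag{5}$$

Section 4 constructs Chladni solitons, both far from and near these points, and section 5 examines their stability.

## 2. The planar kink

### 2.1. Basic properties

Let $\eta(r)>0$ be the ground state of (2). It satisfies $\eta^2\le\mu$ and decays faster than $e^{-cV}$ for every $c<1$. We write $\Sigma=\{\phi\in H^1:r\phi\in L^2\}$.

On $z>0$ the real stationary equation obeys the comparison principle of Brezis and Oswald [14]. Let $u\ge0$ be a subsolution that vanishes at $z=0$ and has uniform Gaussian decay in $r$, and let $v>0$ be a supersolution. Testing with $\zeta^2(u^2-v^2)_+$ divided by $u$ and by $v$ gives

$$\int\zeta^2(u^2-v^2)_+^2\le\tfrac12\int u^2|\nabla\zeta|^2 .$$

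The right side tends to zero for cutoffs $\zeta(z)$ of increasing length, so $u\le v$.

The function $\sqrt{\mu-1}\,e^{-V}\tanh(\sqrt{\mu-1}\,z)$ is a subsolution and $\eta$ is a supersolution. Hence there is a unique solution with $0<\psi\le\eta$ that vanishes at $z=0$. Its odd extension is the kink. Comparison with translates gives $\psi_z>0$, and therefore $\psi\to\pm\eta$ uniformly as $z\to\pm\infty$. Uniqueness and monotonicity make $\psi$ continuous in $\mu$ in the supremum norm.

We set $D=\eta^2-\psi^2$ and

$$H=-\tfrac12\Delta-m+\eta^2,\qquad L_-=H-D,\qquad L_+=L_-+2\psi^2,$$

and denote the quadratic form of $L_-$ by $Q$. Since $H\eta=0$ and the transverse spectrum is discrete, $H\ge0$. For the same reason $H+2\eta^2$ is coercive on $\Sigma$, and so is $H$ on functions with zero angular mean.

The equation $[H+\psi(\eta+\psi)](\eta-\psi)=0$ then shows that $D$ and $\psi_z$ decay exponentially in $|z|$. From $L_+\psi_z=0$ it follows that $L_+\ge0$, with the simple isolated zero mode $\psi_z$. From $L_-\psi=0$ it follows that $L_-\ge0$ on odd functions. Finally, $L_+\psi_{zz}=-6\psi\psi_z^2$ gives $\psi_{zz}\le0$ for $z>0$.

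### 2.2. An explicit upper bound

In the spirit of Modica's gradient estimate [15], consider $P=\psi_z+\psi^2>0$, which is constant for the homogeneous kink. The equations for $\psi$ and $\psi_z$ combine into the identity

$$\tfrac12\Delta P=|\nabla_\perp\psi|^2+(P+\psi^2)(P-m). \tag{6}$$

For $\mu\ge3$ put

$$\tau=\frac3{2\mu},\qquad B=1-\frac{\tau^2}2,\qquad \bar P=\frac B\tau\,e^{1/(2B)-\tau V},$$

so that $\Delta\bar P/(2\bar P)=\tau^2V-\tau$. Let $\vartheta\in[1,2]$ and $B'=1-\tau^2/\vartheta\in[\frac34,B]$. Since $1+x\le e^x$ and $Be^{1/(2B)}$ increases for $B\ge\frac12$,

$$m+\frac{\tau^2V-\tau}\vartheta=\frac{B'}\tau\Big(1+\frac1{2B'}-\tau V\Big)\le\bar P. \tag{7}$$

Suppose that $\sup P/\bar P>1$. The ratio tends to zero as $r\to\infty$, uniformly in $z$. The supremum is thus attained either by $P$ or by its limit $\eta^2$, which obeys (6) with $\eta$ in place of $\psi$.

At the maximum, $\Delta P/P\le\Delta\bar P/\bar P$. But (6) and (7), with $\vartheta=1+\psi^2/P$, give

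$$\frac{\Delta P}{2P}>\vartheta(\bar P-m)\ge\frac{\Delta\bar P}{2\bar P}.$$

This contradiction proves $\psi_z\le\bar P-\psi^2$. Integrating in $z$,

$$|\psi|\le\kappa\tanh(\kappa|z|),\qquad \kappa=\bar P^{1/2}. \tag{8}$$

### 2.3. Corrections to the Thomas–Fermi profile

Where $m>0$ we use the notation

$$k=\sqrt m,\quad y=kz,\quad T=\tanh y,\quad S=\operatorname{sech}^2y,\quad h^2=\mu/m^3 .$$

The Thomas–Fermi kink of [6] is $\psi_0=kT$, and

$$\Delta_\perp\psi_0=(T+yS)\,\Delta k+2(yS-y^2ST)\,|\nabla k|^2/k . \tag{9}$$

The operator $\mathcal L=-\frac12\partial_y^2+3T^2-1$ is invertible on bounded odd functions, so we may define $\psi_1=\mathcal L^{-1}\Delta_\perp\psi_0/(2k^2)$. The bounds $|\nabla^jk|\le C_jk(kh)^j$ show that $\psi_1=O(kh^2)$, and that $\psi_0+\psi_1$ solves the stationary equation up to $O(k^3h^4)$, uniformly in $z$.

To estimate the true error, fix a transverse point $x_0$ and freeze $k$ and $h$ there. Put $X=k(x-x_0)$, $Z=kz$ and $v=\psi/k$. Then

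$$-\tfrac12\Delta v+v^3=\hat m v,\qquad \hat m=1-\frac{x_0\cdot hX}{\sqrt\mu}-\frac{k^2|hX|^2}{2\mu},$$

and $\frac12\le\hat m\le\frac32$ for $|hX|\le\frac14$.

On $|hX|\le\frac15$ the Keller–Osserman estimate gives $v\le C$. We also have $v\ge\frac12$ there for $Z\ge C$, because on a fixed large ball the first Dirichlet eigenfunction with maximum $\frac12$ is a subsolution.

As $h\to0$, translates of $v$ therefore converge along subsequences to bounded positive solutions with constant $\hat m$. A limit defined on the whole space is at least $\frac12$, and hence equals $\sqrt{\hat m}$. On a half-space with zero boundary value, the only bounded positive solution is $\sqrt{\hat m}\tanh(\sqrt{\hat m}Z)$ [16].

Consequently $d=(\psi-\psi_0-\psi_1)/k$ tends to zero uniformly on $|hX|\le\frac18$. It satisfies

$$\big[-\tfrac12\Delta+\hat m(3T^2-1)+o(1)\big]d=O(h^4),\qquad y=\sqrt{\hat m}\,Z .$$

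For $y\ge0$ the function $s=S^2+2(T+yS)$ is bounded and at least $\frac12$, and $\mathcal Ls=S^2(1-7T^2)+4T\ge\frac12$. For a small fixed $c$, the operator above thus maps $\bar s=s\,(\cosh cX_1+\cosh cX_2)$ to at least a fixed positive multiple of $\bar s$. The maximum principle gives $|d|\le C(h^4+e^{-c/(12h)})\bar s$.

Evaluating at $X=0$, we obtain absolute constants $h_0$ and $C$ with

$$|\psi-\psi_0-\psi_1|\le Ckh^4\qquad\text{for all }z,\text{ wherever }h\le h_0 . \tag{10}$$

In the remaining region $m\le C\mu^{1/3}$, and the maximum principle for $\eta$ gives $\psi^2\le\eta^2\le C\mu^{1/3}$.

## 3. Snaking instability

### 3.1. Bogoliubov equations

A perturbation $\Psi=\psi+\alpha+ib$ with time dependence $e^{\gamma t}$ obeys $\gamma\alpha=L_-b$ and $\gamma b=-L_+\alpha$. Let $\Pi$ project onto the orthogonal complement of $\psi_z$. For $\gamma\ne0$ the equations are equivalent to

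$$b\perp\psi_z,\qquad(\Pi L_-\Pi+\gamma^2L_+^{-1})\,b=0. \tag{11}$$

Hence $\gamma^2$ is real, and unstable modes grow without oscillating.

The operator in (11) increases strictly with $\gamma^2$. Since $L_+\le H+2\mu$, its form is bounded below by that of $H+\gamma^2(H+2\mu)^{-1}-D$. Its essential spectrum is therefore strictly positive for $\gamma>0$, and the whole operator is positive for large $\gamma$.

By the min–max principle, each negative eigenvalue at $\gamma=0$ crosses zero exactly once, and there are no other crossings. The kink thus has exactly $N_l$ unstable modes proportional to $\cos l\theta$ for $l\ge1$, and as many proportional to $\sin l\theta$. The number of axisymmetric ones is $N_0$ or $N_0-1$.

### 3.2. Explicit bounds on the onset

In the sector $l$ we have $L_->l+1-\mu$, which is the first half of (3). For the second half we use

$$f_k=\sqrt{k/2}\,\operatorname{sech}kz,\qquad \|\partial_kf_k\|^2=\frac\beta{k^2},\qquad\beta=\frac{\pi^2+3}{36}. \tag{12}$$

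This is the only bound state of $A_k=-\frac12\partial_z^2-k^2\operatorname{sech}^2kz$, and its energy is $-k^2/2$.

Take $\phi=r^le^{-\sigma V}f_\kappa\cos l\theta$ and $n=l+1\ge2$. By (8),

$$\frac{Q(\phi)}{\|\phi\|^2}\le\frac n2\Big(\sigma+\frac1\sigma\Big)+\frac{\bar P(0)}2\Big(1+\frac\tau{2\sigma}\Big)^{-n}+\frac{\beta\tau^2n}{8\sigma}-\mu .$$

With $\sigma=\frac45$ and $x=\tau n$ the right side equals $\mu(F-1)$, where

$$F=\frac{41}{60}x+\frac{Be^{1/(2B)}}3\Big(1+\frac{5x}{8n}\Big)^{-n}+\frac{5\beta x^3}{48n^2},\qquad B=1-\frac{x^2}{2n^2}.$$

The condition $\mu\ge\frac32n$ means $x\le1$. The $x$-derivative of the middle term exceeds $-5\sqrt e/24-1/12$, so $F$ is increasing and it suffices to take $x=1$. For $n=2$,

$$F<0.6834+0.2999+0.0094<1 .$$

For $n\ge3$ the middle term is at most $(\sqrt e/3)(24/29)^3$, so

$$F<0.6834+0.3116+0.0042<1 .$$

This proves (3). The numerical thresholds $2.65$ and $4.1$ of [6] lie in the resulting intervals $(2,3)$ and $(3,4.5)$.

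### 3.3. Separation of variables with error bounds

Formula (1) comes from the oscillator

$$H_{\rm osc}=-\tfrac12\Delta_\perp-\tfrac12m,$$

whose eigenvalues are $n/\sqrt2-\mu/2$. We now compare it with $L_-$ for large $\mu$. All constants are independent of $\mu$, $p$ and $l$.

Let $\delta=\mu^{-1/6}$, the width of the edge of the cloud, and fix a large $\Lambda$. Choose a smooth nondecreasing $\Theta$ with $\Theta(s)=\Lambda$ for $s\le0$ and $\Theta(s)=s$ for $s\ge2\Lambda$. Define

$$K^2=\delta^{-2}\Theta(\delta^2m),\qquad E=\mu/K^4\le\delta^{-2},\qquad m_-=\max(-m,0).$$

Section 2.3 and differentiation of $K$ give, everywhere,

$$\psi^2-m=-K^2\operatorname{sech}^2Kz+m_-+O(E),\qquad \frac{|\nabla K|^2}{K^2}+\frac{|\Delta K|}K\le CE . \tag{13}$$

For transverse functions $\chi$ supported in $m>0$ it follows that

$$Q(\chi f_K)\le\langle\chi,(H_{\rm osc}+CE)\chi\rangle. \tag{14}$$

A lower bound is harder, because the continuous spectrum of $A_K$ reaches zero. We remove the continuum by using the positivity of $\psi$. Only even functions contribute to $N_l$, so we work on $z>0$. Since $L_-\psi=0$, the contribution of $z>\delta$ to $Q(\phi)$ is

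$$\frac12\int_{z>\delta}\psi^2|\nabla(\phi/\psi)|^2-\frac12\int_{z=\delta}\frac{\psi_z}\psi\phi^2 . \tag{15}$$

We discard the first term. At $z=\delta$, concavity gives both $\psi_z/\psi\le1/\delta$ and $\psi_z\le2[\psi(\delta)-\psi(\delta/2)]/\delta$. Using the second bound with (10) where $m\ge2\Lambda\delta^{-2}$, and the first elsewhere, we find

$$\psi_z/\psi\le CE/(K^2\delta). \tag{16}$$

Let $q_K$ be the Neumann form of $A_K$ on $(0,\delta)$, and let $\|\cdot\|$ be the $L^2$ norm on that interval. Extend a function $w$ by a constant beyond $\delta$, and suppose that $\int_0^\infty w\operatorname{sech}^2Kz\,dz=0$. Expansion in even Legendre polynomials of $\tanh Kz$ gives

$$K^2\int w^2\operatorname{sech}^2Kz\,dz\le\tfrac16\|w_z\|^2 .$$

Such a $w$ has a zero, so $q_K(w)\ge\|w\|^2/(3\delta^2)$. The second eigenvalue of $q_K$ is therefore at least $1/(3\delta^2)$.

A cutoff of $f_K$ is an approximate eigenfunction. The first eigenvalue is thus $-K^2/2+O(K^2e^{-K\delta/2})=-K^2/2+O(E)$. Let $f$ be the normalised eigenfunction. The gap exceeds $K^2/3$, so perturbation theory gives $\|\partial_K^jf\|\le CK^{-j}$ for $j=1,2$. By (13), $\|\nabla_\perp f\|^2+\|\Delta_\perp f\|\le CE$.

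Write $\phi=\chi f+w$, with $w\perp f$ at each transverse point. We combine (16) with the trace inequality $\phi(\delta)^2\le\|\phi\|^2/\delta+2\|\phi\|\|\phi_z\|$. The boundary integrand in (15) is then at most

$$\frac E{4K^2}\|\phi_z\|^2+CE\|\phi\|^2\le\tfrac12q_K(w)+C'E\|\phi\|^2 .$$

After a transverse integration by parts, the mixed terms in $\|\nabla_\perp\phi\|^2$ become

$$4\chi\langle\nabla_\perp f,\nabla_\perp w\rangle+2\chi\langle\Delta_\perp f,w\rangle\ge-\tfrac12\|\nabla_\perp w\|^2-CE\|\phi\|^2 .$$

Collecting these estimates, we arrive at

$$Q(\phi)\ge\langle\chi,(H_{\rm osc}-CE)\chi\rangle+\int d^2x\,\Big[\tfrac14\|\nabla_\perp w\|^2+\tfrac12q_K(w)+(m_--CE)\|w\|^2\Big]. \tag{17}$$

### 3.4. The number of unstable modes

Suppose first that $l\le\mu/2$. The bracket in (17) is nonnegative outside a layer $|m|\le C\delta^{-2}$. In the $(r,z)$ plane this layer is a box with sides of order $\delta$, on which the potential is at least $-C\delta^{-2}$. By Neumann bracketing it supports $O(1)$ negative directions for each $l$.

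It remains to count the negative eigenvalues of the scalar operators in (14) and (17). By Sturm's theorem these are counted by the zeros of the regular zero-energy solutions.

For $r\le\sqrt\mu$ we have $E\le4/\mu$. We absorb this part into a constant shift of $H_{\rm osc}$, which changes its count by at most one. After multiplication by $\sqrt r$, the radial equation reads

$$u''+(Y+e)u=0,\qquad Y=m-\frac{l^2-1/4}{r^2}+\frac{\rm const}\mu,\qquad |e|\le CE,$$

with $e=0$ for $r\le\sqrt\mu$. The zeros in that inner region do not depend on $e$.

Consider next the interval where $r\ge\sqrt\mu$ and $Y\ge C_1\delta^{-2}$, with $C_1$ large. There $-Y'\asymp\sqrt\mu$, $Y''=O(1)$ and $|e|\le C\mu/Y^2$. The Prüfer angle, defined by $\tan\varphi=\sqrt Y\,u/u'$, obeys

$$\varphi'=\sqrt Y+\frac{Y'}{4Y}\sin2\varphi+\frac e{\sqrt Y}\sin^2\varphi .$$

The last term has integral $O(\sqrt\mu\,\delta^3)=O(1)$. After one integration by parts, the integral of the middle term is bounded by a multiple of

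$$\sup\frac{|Y'|}{Y^{3/2}}+\int\Big(\frac{Y'^2}{Y^{5/2}}+\frac{|Y''|}{Y^{3/2}}+\frac{|eY'|}{Y^2}\Big)dr=O(1).$$

The interval $|Y|\le C_1\delta^{-2}$ has length $O(\delta)$ and contains $O(1)$ zeros. Beyond it $Y+e<0$, which allows at most one more. Thus neither $e$ nor the Dirichlet condition at $m=0$ in (14) changes the count by more than $O(1)$, and

$$N_l=\tfrac12\big(\mu/\sqrt2-l\big)+O(1)\qquad(l\le\mu/2). \tag{18}$$

Now suppose that $l\ge\varepsilon\mu$. We derive (17) on the whole $z$ axis instead, with $f=f_K$, $q_K(w)\ge0$ and no boundary term. The centrifugal energy and $m_-$ make the bracket at least $c\mu\|w\|^2$.

The scalar potentials, including the centrifugal term, exceed $c\mu$ for $m\le\varepsilon^2\mu/4$, while $E=O(1/\mu)$ for $m\ge\varepsilon^2\mu/8$. A quadratic partition of unity between these two levels costs $O(1/\mu)$. Hence

$$\min(\lambda_{p,l},1)=\min\big(n/\sqrt2-\mu/2,\,1\big)+O_\varepsilon(1/\mu)\qquad(l\ge\varepsilon\mu). \tag{19}$$

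Equations (18) and (19) prove (4) for $\mu$ above some $\mu_0$. For $\mu\le\mu_0$ we use (15) with $\delta=1$, $\psi_z/\psi\le1$ and $\psi^2-m\ge V-\mu_0$. This bounds $Q$ below by a fixed form with discrete spectrum. Only finitely many $\lambda_{p,l}$ can then be negative in this range, and enlarging $C$ completes (4).

The shell $n$ contains $n$ oscillator states. By (4) and section 3.1, the total number of unstable modes is therefore $\mu^2/4+O(\mu)$.

### 3.5. Splitting of the bifurcation points

Let $l\ge\varepsilon n$ with $n$ large. By section 3.2 and (4), a zero of $\lambda_{p,l}$ lies between $l+1$ and $\sqrt2n+C$. Then (19) gives

$$\lambda^0:=n/\sqrt2-\mu/2=O(1/\mu).$$

For all $\mu$ in this range, (19) also shows that $\lambda_{p,l}$ is simple and is the only spectral point of its sector in $(-\frac12,\frac12)$.

Let $\chi$ be the normalised $(p,l)$ oscillator state, cut off smoothly between $m=\varepsilon'\mu$ and $m=\varepsilon'\mu/2$. For small fixed $\varepsilon'$ this region is classically forbidden, so by Agmon's estimate the cutoff causes exponentially small errors. We have $\|\nabla^j\chi\|=O(\mu^{j/2})$. Each transverse derivative of $k$ or of $f=f_k$ gains a factor $O(\mu^{-1/2})$.

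Put $J=\nabla\ln k$, $\xi=J\cdot\nabla\chi$ and $\dot f=(\frac12+z\partial_z)f$, so that $\nabla_\perp f=J\dot f$. By (10), in $L^2$,

$$(L_--\lambda^0)\chi f=-\xi\dot f+\chi\big(2\psi_0\psi_1-\tfrac12\Delta_\perp\big)f+O(\mu^{-3}).$$

The second term is $O(1/\mu)$, but the first is $O(1)$ and must be cancelled. The function

$$G=-\frac12\Big(z^2-\frac{\pi^2}{12m}\Big)f$$

is orthogonal to $f$, has norm $O(1/\mu)$, and satisfies

$$(A_k+m/2)G=\dot f,\qquad \int G\dot f\,dz=\frac{\pi^2}{24m}.$$

Moreover $(H_{\rm osc}-\lambda^0)\xi=[H_{\rm osc},J\cdot\nabla]\chi=O(1)$. It follows that $\phi=\chi f+\xi G$ has $(L_--\lambda^0)\phi=O(1/\mu)$. By the spectral theorem, its Rayleigh quotient equals $\lambda_{p,l}$ up to $O(\mu^{-2})$. This gives

$$\lambda_{p,l}=\lambda^0+\int\Big(U\chi^2-\frac{\pi^2\xi^2}{24m}\Big)d^2x+O(\mu^{-2}),\qquad U=\frac\beta2|J|^2+\int2\psi_0\psi_1f^2dz . \tag{20}$$

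To evaluate $U$ we use $\mathcal L(yS)=2ST$, equation (9), and

$$\int yST\,dy=1,\qquad \int y^2S^2dy=\frac43\int y^3S^2T\,dy=\frac{\pi^2-6}9 .$$

These yield

$$\int2\psi_0\psi_1f^2dz=\frac1{4k}\int yS\,\Delta_\perp\psi_0\,dy=\beta\frac{\Delta k}k+\Big(\frac\beta2-\frac18\Big)|J|^2,$$

and hence

$$U=-\frac\beta m-\frac{r^2}{32m^2}. \tag{21}$$

We still need the averages $\langle\cdot\rangle$ with weight $\chi^2$. In the variable $s=\ln r$ the oscillator equation is

$$\chi_{ss}+\tilde\Gamma\chi=0,\qquad\tilde\Gamma=\Gamma+2\lambda^0r^2,\qquad\Gamma(m)=2m(\mu-m)-l^2 .$$

Since $\xi=-\chi_s/(2m)$, integration by parts gives $\int\xi^2m^{-1}d^2x=\frac14\langle\Gamma/m^3\rangle+O(\mu^{-3})$.

The density obeys $(\chi^2)_{sss}+4\tilde\Gamma(\chi^2)_s+2\tilde\Gamma_s\chi^2=0$. Let $\Phi(m)$ be $\mu^{-j}$ times a uniformly smooth function of $m/\mu$. Integrating against $\Phi\,ds$ gives

$$\langle\Gamma\Phi'+\tfrac12\Gamma'\Phi\rangle=O(\mu^{-1-j}).$$

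We apply this to $\Phi=1/m$, to $\Phi=1/m^2$, and to

$$\Phi=\frac1{\sqrt\Gamma}\arctan\frac{\sqrt\Gamma}{l+\sqrt2m},\qquad\text{for which}\quad\Gamma\Phi'+\tfrac12\Gamma'\Phi=\frac l{2m}-\frac1{\sqrt2}.$$

The last function is analytic for all $m>0$, including where $\Gamma\le0$, because $(l+\sqrt2m)^2+\Gamma=2m(\mu+\sqrt2l)>0$. Up to $O(\mu^{-3})$ we obtain

$$\Big\langle\frac1m\Big\rangle=\frac{\sqrt2}l,\qquad\Big\langle\frac\mu{m^2}\Big\rangle=\frac{\sqrt2\mu^2}{l^3},\qquad\Big\langle\frac\Gamma{m^3}\Big\rangle=\Big\langle\frac\mu{2m^2}-\frac1m\Big\rangle .$$

Inserting these values and $r^2=2(\mu-m)$ into (20) and (21),

$$\lambda_{p,l}=\frac n{\sqrt2}-\frac\mu2-\frac{5\pi^2+6}{288}\,\frac{\sqrt2}l-\frac{\pi^2+12}{192}\,\frac{\sqrt2\mu^2}{l^3}+O(\mu^{-2}). \tag{22}$$

Setting $\lambda_{p,l}=0$ proves (5). These thresholds all lie below (1), and within a shell those of smaller $l$ come first once their separation exceeds the remainder. The values $3.9<4.1<3\sqrt2$ reported in [6] for $(1,0)$ and $(0,2)$ show the same ordering, although they are outside the range of (5).

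## 4. Stationary Chladni solitons

### 4.1. Existence at arbitrary chemical potential

Fix $\mu>1$ and $l\ge1$. We seek $\Psi=a+ib$, with $a=\psi+\alpha$ odd in $z$, $b$ even in $z$, and $\alpha,b\in\Sigma$. Both functions are taken even in $\theta$, and

$$a(\theta+\pi/l)=a(\theta),\qquad b(\theta+\pi/l)=-b(\theta). \tag{23}$$

Related symmetry classes are used for uniform channels in [10,11]. The harmonics of $b$ are the odd multiples of $l$, so $Q$ has $\nu_l=N_l+N_{3l}+N_{5l}+\dots$ negative directions on such $b$.

On $z>0$, with $a_\pm=\max(\pm a,0)$, define

$$\mathcal E(\alpha,b)=Q(\alpha)+Q(b)+\int a_-^2+\frac12\int\rho^2,\qquad\rho=a_+^2+b^2-\psi^2 .$$

For $a\ge0$ this is half the free energy of $\Psi$ relative to the kink. The functional is $C^1$, and its critical points in the symmetry class solve

$$L_-a-a_-+\rho a_+=0,\qquad L_-b+\rho b=0. \tag{24}$$

The function $a_-\le|\alpha|$ is then a square-integrable subsolution for $L_-+1$ that vanishes at $z=0$. Hence $a_-=0$. Critical points therefore give stationary solutions of (2), with $a>0$ for $z>0$.

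We first bound the sublevel sets. Since $b^2\le\rho+\psi^2$, we have $\int Db^2\le C+\frac14\int\rho^2$, and so

$$\mathcal E\ge Q(\alpha)+c\|b\|_\Sigma^2+\|a_-\|_2^2+\tfrac14\|\rho\|_2^2-C,\qquad Q(\alpha)\ge0 .$$

Thus $\mathcal E$ is bounded below. On a sublevel set, $\psi|\alpha|\le|\rho|+b^2+\psi a_-$ is bounded in $L^2$, and therefore $\langle\alpha,L_+\alpha\rangle$ is bounded. As $L_+$ is coercive on odd functions, $\alpha$ is bounded in $\Sigma$.

Next we verify the Palais–Smale condition. Let $u_j=(\alpha_j,b_j)$ have bounded energy, with $\mathcal E'(u_j)\to0$ and $u_j\rightharpoonup u$. Any weak limit of translates by $z_j\to\infty$ solves (24) on the whole space, with $\eta$ in place of $\psi$. For this limit $a>0$ as before, and

$$0=\langle b,(H+\rho)b\rangle\ge\tfrac12\int a^2|\nabla(b/a)|^2 .$$

So $b$ is a multiple of $a$, and it vanishes by (23). Then $[H+a(a+\eta)]\alpha=0$ forces $\alpha=0$.

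All such limits are thus zero, and the trap prevents escape in $r$. Lions' vanishing lemma [17] gives $u_j\to u$ in $L^3\cap L^4$. Now

$$\tfrac12\mathcal E'(u)=(L_+\alpha-a_-,\ Hb-Db)+O(|u|^2+|u|^3).$$

We test $\mathcal E'(u_j)-\mathcal E'(u)$ with $u_j-u$. The term $-a_-$ is monotone in $\alpha$, and the contributions of $D$ and of the remainder tend to zero. Coercivity of $L_+$ and $H$ then gives $u_j\to u$ in $\Sigma$.

We can now apply the Lusternik–Schnirelmann theorem [18] in the following form. Let a $C^1$ functional on a Hilbert space be bounded below and satisfy the Palais–Smale condition. Let it be invariant under a linear isometric involution that has no fixed point at negative levels. If it is negative on a sphere $S^{\nu-1}$ on which the involution is antipodal, it has at least $\nu$ pairs of critical points at negative levels.

Our involution is $b\mapsto-b$, and $\mathcal E(\alpha,0)\ge0$. On a small sphere in the negative space of $Q$ we have $\mathcal E(0,b)=Q(b)+\frac12\int b^4<0$. Hence there are at least $\nu_l$ pairs $a\pm ib$ with $b\ne0$.

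The classes $l=1,2,4,8,\dots$ contain each nonzero harmonic of $b$ exactly once, so they give different solutions. Within a class, let $d$ be the greatest common divisor of the harmonics present in a solution. A rotated copy is again even in $\theta$ only if the angle is a multiple of $\pi/d$. Since $d/l$ is odd, such a rotation produces $a\pm ib$. Axial position and phase are fixed by the sign of $a$ and the limit at infinity.

We conclude that for every $\mu$ there are at least

$$\sum_{l\ge1}N_l=\frac{\mu^2}8+O(\mu) \tag{25}$$

stationary solitary waves of lower energy than the kink. No two are related by a rigid motion of the trap, a phase change or conjugation. The zeros of each lie in the plane $z=0$, where they form the nodal figure of $b$.

For the minimiser in the class $l$ the figure can be identified. Replacing $b$ by $|b|\operatorname{sgn}\cos l\theta$ preserves $\mathcal E$, so the strong maximum principle shows that $b$ vanishes only where $\cos l\theta=0$. By (3), a wheel of exactly $l$ straight nodal diameters exists for every $\mu\ge\frac32(l+1)$. In particular, the solitonic vortex exists for every $\mu\ge3$.

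### 4.2. Bifurcation from the kink

Suppose that $\lambda_{p,l}$ has opposite signs at the ends of a compact interval $I$ of chemical potentials. Suppose also that it is a simple isolated eigenvalue in the class (23) throughout $I$, with the rest of the spectrum away from zero.

Lyapunov–Schmidt reduction along its eigenfunction $\phi_{p,l}$ leaves one equation, $s\lambda_{p,l}(\mu)+O(s^2)=0$, which is continuous in $\mu$. The intermediate value theorem gives a root $\mu(s)\in I$ for every small amplitude $s\neq0$, and with it a solution

$$\Psi_s=\psi+is\phi_{p,l}+O(s^2),\qquad\lambda_{p,l}(\mu(s))\to0. \tag{26}$$

For $p=0$ and any $l\ge1$, such an interval exists by (3). Indeed, the lowest eigenvalue of a sector is simple and increases strictly with $l$.

For $p>0$ there is an obstacle. Formula (1) gives the same threshold to $(p,l)$ and $(p-l,3l)$ when $p\ge l$, and these belong to the same class. Equation (22) removes the obstacle when $l\ge\varepsilon n$ and $n$ is large. On an interval of length $Cn^{-2}$ about (5), $\lambda_{p,l}$ changes sign, while by (19) and (22) every other eigenvalue of the class has modulus at least $c/n$. All these Chladni solitons therefore bifurcate from the kink at the points (5).

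## 5. Stability of Chladni solitons

### 5.1. Dynamical instability near onset

If $(p,l)\ne(0,1)$, then $\lambda_{0,1}<\lambda_{p,l}=0$ at any limit point of $\mu(s)$. By section 3.1 the kink has an eigenvalue $\gamma>0$ there.

The linearisation about the kink is a relatively compact perturbation of that about $\eta$, whose spectrum is imaginary because $H\ge0$ and $H+2\eta^2$ is coercive. Hence $\gamma$ is isolated and has finite multiplicity.

By elliptic regularity $\Psi_s-\psi\to0$ uniformly. The linearisations about $\Psi_s$ and the kink thus differ by a bounded operator whose norm tends to zero, and $\gamma$ persists under this perturbation [19]. Every family (26) other than the solitonic vortex is therefore dynamically unstable at small amplitude.

### 5.2. Energetic instability at any amplitude

Away from onset we use a nodal argument for the angular derivative, of a type known for scalar equations [20]. Let $\Psi$ be any solitary wave, at rest or moving, with $0\ne\partial_\theta\Psi\in\Sigma$. Assume that it is symmetric under reflection in $l$ equally spaced planes through the axis, as are the solutions in the class (23). Let $\mathcal H$ be the Hessian of the free energy in the comoving frame.

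The function $\partial_\theta\Psi$ lies in the kernel of $\mathcal H$ and vanishes on the mirror planes. Its restrictions to the $2l$ wedges span a space $\mathcal W$ of dimension $2l$, on which the form of $\mathcal H$ vanishes.

By unique continuation, a kernel element that vanishes in one wedge is zero. So $\mathcal W$ meets the kernel only in multiples of $\partial_\theta\Psi$. On the other hand, an element of $\mathcal W$ with no negative spectral component must lie in the kernel. It follows that $\mathcal H$ has at least $2l-1$ negative directions.

The same argument applies to the elements of $\mathcal W$ whose average over rotations by $2\pi/l$ vanishes. It yields $2l-2$ negative directions with zero rotational average. These leave particle number, axial momentum and angular momentum unchanged to first order.

For $l\ge2$ the wave is thus a saddle point of the constrained energy, whatever the chemical potential and velocity. This covers the cross soliton, the higher spoke wheels, and vortex dipoles with two mirror planes.

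## 6. Conclusions

The snaking instability in a harmonic waveguide can be controlled without an explicit kink or an exact separation of variables. We have bracketed the onset in every non-axisymmetric sector, bounded the error of the oscillator formula uniformly, and derived the splitting (5) of its shells. Chladni solitons exist at arbitrarily strong interaction, in a number that grows at least quadratically with $\mu$.

Section 5 establishes part of the numerical finding of [7] that only the solitonic vortex is stable. We have not proved the stability of the solitonic vortex itself, or that each $\lambda_{p,l}$ crosses zero only once. Vortex rings, and waves with a single mirror plane far from onset, are not covered by the stability arguments. Nor does the energetic instability of section 5.2 by itself imply exponential growth.
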